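\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\J{\mathcal{J}}
\def\G{\mathcal{G}}
\def\Pu{\mathcal{P}}
\def\DD{\mathbf{D}}
\def\e{\varepsilon}
\def\ou{\overline u}
\def\uu{\underline u}
\def\pf{\noindent{\bf Proof.} }
\def\fin{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Compactness and Stability for Viscosity Solutions of Nonlinear Parabolic Equations with Arbitrary Oscillations in Space and Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a compactness theorem of Spagnolo--Murat--Tartar type for fully nonlinear parabolic equations satisfying a comparison principle. The nonlinearities may oscillate arbitrarily in time and in the space variables in which they are uniformly elliptic. No periodicity, stationarity or convexity is assumed. Along a subsequence there is always an effective equation to which viscosity sub- and supersolutions pass in the limit, and we give a necessary and sufficient condition for this stability. We also show that a single uniformly parabolic equation of this kind is close to an equation with constant coefficients on every dyadic cube outside a Carleson family, with a universal polynomial packing bound.

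\medskip
\noindent{\bf Résumé.} Nous démontrons un théorème de compacité, au sens de la $G$-convergence, pour des équations paraboliques complètement non linéaires oscillant arbitrairement en espace et en temps. Nous caractérisons la stabilité des solutions de viscosité et montrons que l'homogénéisation a lieu à la plupart des échelles.
\end{abstract}

\section*{Version française abrégée}

G.~Barles a montré que des oscillations purement temporelles des non-linéarités se moyennent à la limite. Nous autorisons aussi des oscillations quelconques dans les variables d'espace pour lesquelles l'équation est uniformément elliptique. Sous les hypothèses {\bf (F0)}--{\bf (F1)} ci-dessous, toute suite de non-linéarités possède une sous-suite admettant une non-linéarité effective. De plus, la stabilité des sous- et sursolutions équivaut à la convergence vers zéro des correcteurs (Théorème~\ref{main}). La preuve repose sur un problème d'obstacle, le théorème de différentiation de Lebesgue remplaçant le théorème ergodique. La Section~2 donne une version quantitative et montre que les milieux périodiques engendrent localement toutes les limites. La Section~3 précise quand la limite effective coïncide avec la limite faible.

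\section{Introduction: the compactness theorem}

This Note describes the limits of viscosity solutions when the nonlinearities oscillate, with no pattern at all, in both space and time. We show that a limit equation always exists along a subsequence, and we identify the convergence of nonlinearities which is equivalent to stability.

We split the space variable as $x=(y,z)\in\Omega'\times\Omega''\subset\R^d\times\R^{n-d}$, where $1\le d\le n$, both sets are open and $\Omega'$ is bounded. The equations are
\begin{equation}\label{eq}
\partial_tu_k+F_k(y,t,z,u_k,Du_k,D^2u_k)=0 .
\end{equation}
Oscillations take place in $Y=(y,t)\in O:=\Omega'\times(0,T)$. The equations are uniformly elliptic in $y$ and may be degenerate, or of first order, in $z$. The case $d=n$, where $z$ is absent, is the main one.

Viscosity solutions for equations measurable in time go back to H.~Ishii \cite{I}, P.-L.~Lions and B.~Perthame \cite{LP} and D.~Nunziante \cite{Nu}. G.~Barles \cite{B} proved that they are stable under weak convergence in time, provided the nonlinearities are equicontinuous in all other variables. With oscillations in space the weak limit is in general the wrong one, and effective equations have been constructed under assumptions on the medium. We refer to L.~C.~Evans \cite{E} and L.~Caffarelli \cite{C} for periodic media (see also \cite{I2,ST}), and to L.~Caffarelli, P.~E.~Souganidis and L.~Wang \cite{CSW} and J.~Lin \cite{Lin} for stationary ergodic ones. In divergence form no such assumption is needed, by the compactness theorems of S.~Spagnolo \cite{S} and F.~Murat and L.~Tartar \cite{MT}. The $G$-convergence of \emph{linear} nondivergence operators was studied by V.~V.~Zhikov and M.~M.~Sirazhudinov \cite{ZS} and N.~V.~Krylov \cite{K}. We know of no published compactness theorem for fully nonlinear operators, for which neither energy methods nor an adjoint equation are available.

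\medskip
We now state the assumptions. Put $q=d+1$ and collect the remaining arguments of $F_k$ as $J=(z,s,p,X)\in\J:=\Omega''\times\R\times\R^n\times\mathcal S(n)$. Matrices carry the operator norm. For $e=(\xi,N)\in\R^d\times\mathcal S(d)$ and a function $\psi(Y)$ we write
$$J+e=\big(z,s,p+(\xi,0),X+{\rm diag}(N,0)\big),\qquad \DD\psi=(D_y\psi,D_y^2\psi).$$
Fix $0<\lambda<\Lambda$ and $L\ge0$, and let $\Pu^+(e)=\max_{\lambda I\le A\le\Lambda I}(-{\rm tr}\,AN)+L|\xi|$ and $\Pu^-(e)=-\Pu^+(-e)$.

A \emph{nonlinearity} is a function $F(Y,J)$, nonincreasing in $X$, with $F(\cdot,J)\in L^q(O)$ for every $J$, such that
\begin{equation}\label{ell}
\Pu^-(e)\le F(Y,J+e)-F(Y,J)\le\Pu^+(e)\quad\hbox{for a.e. $Y$ and all $J,e$,}
\end{equation}
and which has the following property.

\smallskip
\noindent{\bf (M)} For each compact $K\subset\J$ there is a modulus $m(Y,\delta)\in[0,\infty]$, nondecreasing in $\delta$, with $\|m(\cdot,\delta)\|_{L^q(O)}\to0$ as $\delta\to0$, such that for a.e. $Y$
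$$|F(Y,J+e)-F(Y,J'+e)|\le m(Y,\delta)\quad\hbox{for all $e$ and all $J,J'\in K$ with $|J-J'|\le\delta$.}$$

Let $u$ be locally bounded and upper semicontinuous in an open subset of $O\times\Omega''$. A \emph{strict test} for $u$ at $P_0=(Y_0,z_0)$ consists of a smooth $\phi(Y,z)$, a function $\psi(Y)$ of class $W^{2,1}_q$ near $Y_0$ and a number $\eta>0$, such that $u-\phi-\psi$ has a local maximum at $P_0$ and
\begin{equation}\label{test}
\phi_t(P_0)+\psi_t(Y)+F(Y,J+\DD\psi(Y))\ge\eta\quad\hbox{for a.e. $Y$ near $Y_0$ and all $|J-J_0|\le\eta$,}
\end{equation}
where $J_0=(z,u,D\phi,D^2\phi)(P_0)$. We call $u$ a \emph{subsolution} of $u_t+F=0$ if it has no strict test, and a \emph{supersolution} if $-u$ is a subsolution for $-F(Y,z,-s,-p,-X)$. For continuous $F$ these are the usual notions of \cite{CIL}; see Section~3.

We also use \emph{operators} $G(Y,e)$, which satisfy (\ref{ell}) and $G(\cdot,0)\in L^q(O)$. The basic example is the frozen operator $F^J(Y,e):=F(Y,J+e)$. For $w_t+G(Y,\DD w)=0$, a strict test is simply a $\psi\in W^{2,1}_q$ with $\psi_t+G(Y,\DD\psi)\ge\eta>0$ a.e. near a local maximum point of $w-\psi$. This gives the $L^q$-viscosity solutions of \cite{CCKS,CKS}.

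A \emph{cube} of side $r\le1$ is a translate of $(0,r)^d\times(0,r^2)$ contained in $O$; its parabolic boundary is denoted by $\partial_pQ$. Let $\G$ be the class of operators with the comparison property: for every cube $Q$ and every $f\in L^q(Q)$, a subsolution and a supersolution of $w_t+G(Y,\DD w)=f$ which are semicontinuous on $\overline Q$ and ordered on $\partial_pQ$ are ordered in $Q$. For $G\in\G$, let $w[G,Q]\in C(\overline Q)$ be the solution of
$$w_t+G(Y,\DD w)=0\ \hbox{ in }Q,\qquad w=0\ \hbox{ on }\partial_pQ .$$

On the sequence of nonlinearities $(F_k)$ we assume:

\smallskip
\noindent{\bf (F0)} $F_k^J\in\G$ for all $k$ and $J$.

\smallskip
\noindent{\bf (F1)} For each compact $K$, the moduli $m_k$ of $F_k$ satisfy $\sup_k\|m_k(\cdot,\delta)\|_{L^q(O)}\to0$ as $\delta\to0$. For each $J$, the functions $|F_k(\cdot,J)|^q$ are equi-integrable on $O$.

\smallskip
Condition {\bf (F0)} is purely qualitative. It holds, for instance, for Isaacs operators whose coefficients are Lipschitz in $Y$, however fast the Lipschitz constants grow with $k$.

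As usual, $\ou(P)=\limsup_{k\to\infty,\,P'\to P}u_k(P')$, and $\uu$ is the corresponding $\liminf$. Given a nonlinearity $F$, consider the two following properties.

\smallskip
\noindent{\bf (F2)} For every $J$ and every cube $Q$, the correctors $w[F_k^J-F(\cdot,J),Q]$ tend to $0$ uniformly.

\smallskip
\noindent{\bf (S)} Whenever $f\in L^q(O)$ and, along some subsequence, the $u_k$ are locally uniformly bounded subsolutions (resp. supersolutions) of $u_t+F_k=f$ in an open set, $\ou$ is a subsolution (resp. $\uu$ is a supersolution) of $u_t+F=f$ in that set.

\begin{theorem}\label{main}
Let $(F_k)$ be a sequence of nonlinearities satisfying {\bf (F0)}--{\bf (F1)}.

\noindent{\rm (i)} There exist a subsequence and a nonlinearity $F$, with the same $\lambda,\Lambda,L$, for which {\bf (F2)} and {\bf (S)} hold.

\noindent{\rm (ii)} For any nonlinearity $F$, properties {\bf (F2)} and {\bf (S)} are equivalent. They determine $F(Y,\cdot)$ for a.e. $Y$.
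\end{theorem}

If one formally takes $d=0$, then $q=1$, (\ref{test}) gives Ishii's definition, the corrector is the primitive in time of $F-F_k$, and the implication {\bf (F2)}$\Rightarrow${\bf (S)} is the theorem of \cite{B}.

The proof uses the dichotomy of \cite{C,CSW}: either the contact set of an obstacle problem is negligible, or it pins the solution. Our point is that Lebesgue's differentiation theorem can replace periodicity and the subadditive ergodic theorem in this argument. Penalization is used in a similar spirit in \cite{CHMP} to find the generator of a nonlinear expectation. Step~4 combines Evans' perturbed test functions with Barles' way of absorbing the moduli.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} The positive constants $C,\alpha,\kappa$ depend only on $d,\lambda,\Lambda,L$. We write $[h]_Q=(|Q|^{-1}\int_Q|h|^q)^{1/q}$, and $r$ is always the side of the cube at hand.

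\step{Step 1: preliminary estimates.} We rely on three known facts.

(a) For $0\le h\in L^q(Q)$ there is a nonnegative $\zeta=\zeta[h,Q]\in C(\overline Q)\cap W^{2,1}_{q,\rm loc}(Q)$ with $\zeta_t+\Pu^-(\DD\zeta)=h$ a.e. and $\zeta=0$ on $\partial_pQ$ \cite[Section 2]{CKS}.

(b) For every operator, the Cauchy--Dirichlet problem in a cube with continuous data has a solution in $C(\overline Q)$ \cite{CKLS}. Thus $w[G,Q]$ is well defined.

(c) By the Aleksandrov--Krylov--Tso and Krylov--Safonov estimates (\cite{CKS,W}, \cite[Chapter VII]{Li}), both $w=\zeta[h,Q]$ and $w=w[G,Q]$, with $h=|G(\cdot,0)|$ in the second case, satisfy on $\overline Q$
\begin{equation}\label{KS}
|w|\le Cr^2[h]_Q,\qquad |w(Y)-w(Y')|\le Cr^{2-\alpha}[h]_Q\big(|y-y'|+|t-t'|^{1/2}\big)^\alpha .
\end{equation}

The class $\G$ is preserved when $G$ is replaced by $G+f(Y)$ with $f\in L^q(O)$, by $G(Y,e+\DD\psi(Y))$ with $\psi\in W^{2,1}_q(O)$, or by $-G(Y,-e)$. Let $G,G'\in\G$ and $0\le h\in L^q$. If $G\ge G'-h(Y)$, then (\ref{ell}) shows that $w[G,Q]-\zeta[h,Q]$ is a subsolution for $G'$. Hence
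\begin{equation}\label{pert}
G\ge G'-h\quad\Longrightarrow\quad w[G,Q]\le w[G',Q]+Cr^2[h]_Q .
\end{equation}
By rescaling a fixed bump function we obtain $0\le b_Q\in C_c^\infty(Q)$, equal to $\kappa r^2$ at the centre of $Q$, with $|\partial_tb_Q|+|\Pu^+(\DD b_Q)|\le1$. Comparison gives
\begin{equation}\label{bump}
w[G-c,Q]\ge w[G,Q]+c\,b_Q\quad\hbox{for every constant $c\ge0$.}
\end{equation}

The \emph{dyadic} cubes of generation $j\ge0$ are the cubes of side $2^{-j}$ with vertices in $2^{-j}\mathbb Z^d\times4^{-j}\mathbb Z$. We discard the null set formed by their boundaries, and write $R\downarrow Y$ for the limit along the dyadic cubes containing $Y$. We say that a sequence $(G_k)$ in $\G$ has the \emph{local value} $c\in\R$ at $Y$ if
$$\lim_{R\downarrow Y}\ \limsup_{k\to\infty}\ r^{-2}\,\|w[G_k-c,R]\|_\infty=0 .$$
Suppose that $(G_k)$, $(G_k')$ have local values $c,c'$ at $Y$ and that $G_k-G_k'\le a+h_k$, with $a\in\R$ and $0\le h_k\in L^q$. Then
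\begin{equation}\label{val}
c-c'\le a+\frac C\kappa\,\limsup_{R\downarrow Y}\ \limsup_{k\to\infty}\,[h_k]_R .
\end{equation}
Indeed, if $\sigma=c-c'-a>0$, then (\ref{bump}) and (\ref{pert}) give
$$w[G_k'-c',R]+\sigma b_R\le w[G_k'-c'-\sigma,R]\le w[G_k-c,R]+Cr^2[h_k]_R,$$
and we evaluate at the centre of $R$. In particular local values are unique.

\step{Step 2: local values exist and control the correctors.} The first lemma plays the part of the rising sun lemma in the differentiation of integrals.

\begin{lemma}\label{sun}
Let $G_k\in\G$ with $|G_k(\cdot,0)|^q\rightharpoonup H$ weakly in $L^1(O)$. Let $Q$ be a cube, and assume that $w[G_k,R]\to w_R$ uniformly for $R=Q$ and for all dyadic $R\subset Q$. Set
$$\Gamma_Q=\{Y\in Q:\ w_R(Y)\le0\hbox{ for every dyadic $R$ with }Y\in R\subset Q\}.$$
Then
\begin{equation}\label{abp}
-\min w_Q\le Cr^2\Big(\frac1{|Q|}\int_{\Gamma_Q}H\Big)^{1/q}.
\end{equation}
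Moreover, $\lim_{R\downarrow Y}r^{-2}\max w_R=0$ for a.e. $Y\in\Gamma_Q$.
\end{lemma}

\pf Let $h_k=|G_k(\cdot,0)|$ and $\beta(s)=\min(1,(1-s)^+)$. The map $v\mapsto w[G_k-h_k\beta(kv),Q]$ is continuous on $C(\overline Q)$ by (\ref{pert}), and has precompact range by (\ref{KS}). By Schauder's theorem it has a fixed point $v_k$.

We claim that $v_k\ge0$. Otherwise, if $t_1$ is the final time of $Q$ and $\eta>0$ is small, $v_k+\eta/(t_1-t)$ has a negative minimum inside $Q$. Near that point $\beta(kv_k)=1$, and $\psi=-\eta/(t_1-t)$ satisfies $\psi_t+G_k(Y,0)-h_k\le-\eta$. This contradicts the supersolution property of $v_k$.

Thus $v_k$ is a nonnegative supersolution for $G_k$, and $w[G_k,R]\le v_k$ in every cube $R\subset Q$. By (\ref{KS}), a subsequence of $(v_k)$ converges uniformly to some $v\ge0$, and therefore $Q\cap\{v=0\}\subset\Gamma_Q$. On the other hand, (\ref{pert}) gives
$$0\le v_k\le w[G_k,Q]+Cr^2[h_k\beta(kv_k)]_Q .$$
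For fixed $\eta>0$ and $k$ large, $\beta(kv_k)\le{\bf 1}_{\{v\le\eta\}}$. Letting $k\to\infty$ and then $\eta\to0$ proves (\ref{abp}).

Finally, let $Y$ be a density point of $\Gamma_Q$ and a Lebesgue point of $H$. As $R\downarrow Y$, every point of $R$ is within parabolic distance $o(r)$ of $R\cap\Gamma_Q$, where $w_R\le0$. The H\"older bound (\ref{KS}) gives $0\le\max w_R\le o(r^2)$. \fin

\begin{lemma}\label{loc}
Let $G_k\in\G$, with $|G_k(\cdot,0)|^q$ equi-integrable.

\noindent{\rm (i)} Some subsequence has a local value $g(Y)$ at a.e. $Y$, with $g\in L^q(O)$.

\noindent{\rm (ii)} Let $g\in L^q(O)$. Then $(G_k)$ has the local value $g(Y)$ at a.e. $Y$ if and only if $w[G_k-g,Q]\to0$ uniformly for every cube $Q$.
\end{lemma}

\pf (i) By the Dunford--Pettis theorem and (\ref{KS}), we may extract a subsequence such that $|G_k(\cdot,0)-c|^q\rightharpoonup H_c$ and $w[G_k-c,R]\to w_R^c$ for all rational $c$ and all dyadic $R$. Define the measurable sets
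$$A_c^+=\Big\{Y:\lim_{R\downarrow Y}r^{-2}\max w_R^c=0\Big\},\qquad A_c^-=\Big\{Y:\lim_{R\downarrow Y}r^{-2}\min w_R^c=0\Big\}.$$
The two assertions of Lemma~\ref{sun}, applied to $G_k-c$, combine to give
\begin{equation}\label{dich}
0\le-\min w_R^c\le Cr^2\Big(\frac1{|R|}\int_RH_c\,{\bf 1}_{A_c^+}\Big)^{1/q}.
\end{equation}
Hence every Lebesgue point of $H_c{\bf 1}_{A_c^+}$ which is not in $A_c^+$ belongs to $A_c^-$. So almost every $Y$ lies in $A_c^+\cup A_c^-$ for all rational $c$.

Take such a $Y$ which is also a Lebesgue point of $H_0$, and put $c_0=CH_0(Y)^{1/q}/\kappa$. By (\ref{KS}) and (\ref{bump}), $Y\notin A_c^+$ for $c>c_0$ and $Y\notin A_c^-$ for $c<-c_0$. Therefore
$$g(Y):=\sup\{c\in\mathbb Q:\ Y\in A_c^+\}$$
satisfies $|g(Y)|\le c_0$, and $g\in L^q(O)$. There are rationals $c\le g(Y)<c'$, arbitrarily close to each other, with $Y\in A_c^+\cap A_{c'}^-$. By (\ref{pert}),
$$w[G_k-c',R]-C(c'-c)r^2\le w[G_k-g(Y),R]\le w[G_k-c,R]+C(c'-c)r^2 .$$
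Thus the number $g(Y)$ is the local value at $Y$.

(ii) At almost every $Y$ we have $[g-g(Y)]_R\to0$ as $R\downarrow Y$. At such a point, by (\ref{pert}), $(G_k)$ has the local value $g(Y)$ if and only if $(G_k-g)$ has the local value $0$. We may therefore assume $g=0$, and the ``if'' part is then obvious.

For the other part, fix $Q$. From any subsequence, extract a further one as in (i), including $Q$ among the cubes, so that (\ref{dich}) also holds for $R=Q$. For rational $c>0$, (\ref{bump}) shows that no point with local value $0$ belongs to $A_c^+$. Hence $A_c^+$ is a null set and $w_Q^c\ge0$. Letting $c\to0$ and using (\ref{pert}), we get $w_Q^0\ge0$. The same argument for $-G_k(Y,-e)$ gives $w_Q^0\le0$. \fin

\step{Step 3: construction of $F$.} Let $(K_j)$ be an increasing sequence of compact sets whose interiors cover $\J$, and let $m_k^j$ be the modulus of $F_k$ on $K_j$. In this step $\delta$ ranges over those numbers $1/i$ for which $\sup_k\|m_k^j(\cdot,\delta)\|_{L^q}<\infty$.

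We extract a subsequence along which $\lim_k[m_k^j(\cdot,\delta)]_R^q$ exists for all $j,\delta$ and all dyadic $R$. On each maximal dyadic cube, these limits form a nonnegative martingale. Hence
$$\mu_j(Y,\delta):=\lim_{R\downarrow Y}\ \lim_{k\to\infty}\,[m_k^j(\cdot,\delta)]_R$$
exists a.e., and $\|\mu_j(\cdot,\delta)\|_{L^q}\le\sup_k\|m_k^j(\cdot,\delta)\|_{L^q}$ by Fatou's lemma. Being monotone in $\delta$, $\mu_j(Y,\delta)$ tends to $0$ with $\delta$ for a.e. $Y$.

By Lemma~\ref{loc}(i) and a diagonal argument, we may also assume that $(F_k^J)$ has a local value $F(Y,J)$ for a.e. $Y$ and all $J$ in a countable dense set. If points $J_i$ of this set converge to some $J\in\J$, then $(F(Y,J_i))$ is a Cauchy sequence by (\ref{val}), and its limit is the local value of $(F_k^J)$ by (\ref{pert}). So, outside a single null set of points $Y$, the local value $F(Y,J)$ exists for \emph{every} $J$.

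By (\ref{val}), $F$ is nonincreasing in $X$ and satisfies (\ref{ell}). It also satisfies {\bf (M)}, with modulus $C\mu_j/\kappa$ on $K_j$ (other values of $\delta$ are rounded up, and the modulus is $+\infty$ for large $\delta$). It follows that $F(\cdot,J)\in L^q(O)$ for all $J$, and $F$ is a nonlinearity.

Let now $\psi\in W^{2,1}_q(O)$. At an $L^q$-Lebesgue point $Y_0$ of $\DD\psi$, (\ref{pert}) shows that the operators $F_k(Y,J+\DD\psi(Y)+e)$ have the local value $F(Y_0,J+\DD\psi(Y_0))$. Lemma~\ref{loc}(ii) yields the following: for all $J,Q,\psi$, the solutions $w_k$ of
\begin{equation}\label{corr}
w_t+F_k(Y,J+\DD\psi+\DD w)=F(Y,J+\DD\psi)\ \hbox{ in }Q,\qquad w=0\ \hbox{ on }\partial_pQ,
\end{equation}
tend to $0$ uniformly along our subsequence. For $\psi=0$ this is {\bf (F2)}.

By Lemma~\ref{loc}(ii), the uniqueness of local values and continuity in $J$, a given sequence satisfies {\bf (F2)} for at most one $F$. It remains to prove that {\bf (F2)} and {\bf (S)} are equivalent.

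\step{Step 4: {\bf (F2)} implies {\bf (S)}.} Subtracting $f$ from $F_k$ and $F$, and using symmetry, we need only treat subsolutions with $f=0$. Suppose that $(\phi,\psi,\eta)$ is a strict test for $\ou$ at $P_0$. Add to $\phi$ a constant and $|P-P_0|^4$, and cut off $\psi$. We may then assume that $\psi\in W^{2,1}_q(O)$, and that $\ou-\phi-\psi$ vanishes at $P_0$ and is negative elsewhere in $\Sigma=\overline Q\times\overline B$. Here $Q$ is a cube centred at $Y_0$ in which (\ref{test}) holds, and $B$ is a ball centred at $z_0$.

Pass to a subsequence with $u_k(P_k')\to\ou(P_0)$ for some $P_k'\to P_0$, and then to a subsequence as in Step~3. By uniqueness, its limit is $F$. Reducing $\eta$, we may assume that $K=\{|J-J_0|\le\eta\}\subset\J$. Let $m_k$ be the moduli on $K$ and, for small $\delta<\eta/2$, set $\zeta_k=\zeta[m_k(\cdot,\delta),Q]$. By (\ref{KS}) and {\bf (F1)}, $0\le\zeta_k\le\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$.

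After a further extraction, depending on $\delta$, the $\zeta_k$ converge uniformly to some $\zeta$, maximum points of $u_k-\phi-\psi-\zeta_k$ on $\Sigma$ converge to some $P_1=(Y_1,z_1)$, and the maximum values converge to some $M\in[-\omega(\delta),0]$. Put
$$J_1=\big(z_1,\ M+(\phi+\psi+\zeta)(P_1),\ D\phi(P_1),\ D^2\phi(P_1)\big).$$
Since $(\ou-\phi-\psi)(P_1)\ge-\omega(\delta)$, we have $P_1\to P_0$ and $J_1\to J_0$ as $\delta\to0$. We fix $\delta$ so that $P_1$ is interior to $\Sigma$, $|J_1-J_0|<\eta/2$ and $|\phi_t(P_1)-\phi_t(P_0)|<\eta/2$.

Let $\tilde\phi=\phi+M+|P-P_1|^4$ and $\Phi_k=u_k-\tilde\phi-\psi-\zeta_k$. Then $\max_\Sigma\Phi_k\to0$ and $\Phi_k\le o(1)-|P-P_1|^4$. Consequently there is $\theta>0$ such that, for $k$ large, every $P\in\Sigma$ with $\Phi_k(P)\ge-3\theta$ is interior to $\Sigma$ and satisfies
\begin{equation}\label{near}
\tilde\phi_t(P)\ge\phi_t(P_0)-\eta/2,\qquad\big|(z,u_k,D\tilde\phi,D^2\tilde\phi)(P)-J_1\big|\le\delta/2 .
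\end{equation}
Let $w_k$ solve (\ref{corr}) with $J=J_1$, so that $|w_k|\le\theta$ for $k$ large. Define
$$W_k(Y)=\max\Big\{\max_{z\in\overline B}\Phi_k(Y,z),\ w_k(Y)-2\theta\Big\}.$$
This function is upper semicontinuous and equals $w_k-2\theta$ on $\partial Q$.

We claim that $W_k$ is a subsolution of the equation solved by $w_k$. Let $\chi$ be a strict test for $W_k$ at $Y_*$. If $W_k(Y_*)=w_k(Y_*)-2\theta$, then $\chi$ is a strict test for $w_k$, which is impossible. Otherwise $W_k(Y_*)=\Phi_k(P)\ge-3\theta$ for some $P=(Y_*,z_*)$, and $u_k-\tilde\phi-\Psi$ has a local maximum at $P$, where $\Psi=\psi+\zeta_k+\chi$. For $|J-J_1|\le\delta$ and a.e. $Y$ near $Y_*$, we have by (\ref{ell}), {\bf (M)} and (\ref{test})
\begin{align*}
\Psi_t+F_k(Y,J+\DD\Psi)&\ge\psi_t+\chi_t+F_k(Y,J+\DD\psi+\DD\chi)+m_k(Y,\delta)\\
&\ge\psi_t+\chi_t+F_k(Y,J_1+\DD\psi+\DD\chi)\\
&\ge\psi_t+F(Y,J_1+\DD\psi)\ \ge\ \eta-\phi_t(P_0).
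\end{align*}
In view of (\ref{near}), $(\tilde\phi,\Psi,\delta/2)$ is a strict test for $u_k$, which is impossible too. The claim follows.

Comparison now gives $W_k\le w_k-2\theta\le-\theta$ in $Q$. This contradicts $\max_\Sigma\Phi_k\to0$.

\step{Step 5: {\bf (S)} implies {\bf (F2)}.} It suffices to show that if Step~3 produces $\hat F$ along some subsequence, then $\hat F=F$. Fix $J_0=(z_0,s_0,p_0,X_0)$ interior to some $K_j$. Let $m$ and $m_k=m_k^j$ be the moduli of $F$ and $F_k$ on $K_j$, and put $g=F(\cdot,J_0)$, $\hat g=\hat F(\cdot,J_0)$. By symmetry it is enough to prove $g\le\hat g$ a.e.

If this fails, choose $Y_0=(y_0,t_0)$ with $2a:=(g-\hat g)(Y_0)>0$, which is an $L^q$-Lebesgue point of $g-\hat g$ and of $m(\cdot,1/i)$ for all large $i$, and at which $m(Y_0,1/i)+\mu_j(Y_0,1/i)\to0$. Fix $\delta=1/i$ so small that $\{|J-J_0|\le\delta\}\subset K_j$ and, with $C$ from (\ref{KS}),
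\begin{equation}\label{small}
C\big(m(Y_0,\delta)+\mu_j(Y_0,\delta)\big)<\kappa a .
\end{equation}
Let $\Pi(x)$ be the quadratic polynomial with value $s_0$, gradient $p_0$ and Hessian $X_0$ at $(y_0,z_0)$. For a dyadic cube $R\ni Y_0$ set
$$w_k=w[F_k^{J_0}-\hat g,R],\qquad\zeta_k=\zeta[m_k(\cdot,\delta),R],\qquad u_k=\Pi+w_k-\zeta_k .$$
Then $w_k\to0$ and, after extraction, $\zeta_k\to\zeta$ uniformly. If $R$ and a ball $B$ centred at $z_0$ are small and $k$ is large, $(z,u_k,D\Pi,D^2\Pi)$ stays within $\delta/2$ of $J_0$ on $R\times B$.

We check that $u_k$ is a subsolution of $u_t+F_k=\hat g$ in $R\times B$. Let $(\phi,\psi,\eta)$ be a strict test at $P_*=(Y_*,z_*)$. Adding $\frac\eta4|z-z_*|^2$ to $\phi$ and halving $\eta$, we may assume that $z_*$ is a nondegenerate local minimum point of $(\phi-\Pi)(Y_*,\cdot)$. The minimum $\sigma(Y)$ of $(\phi-\Pi)(Y,\cdot)$ near $z_*$ is then smooth near $Y_*$. Since $\phi-\Pi-\sigma$ has a local minimum at $P_*$, we have at that point
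$$\phi_t=\sigma_t,\qquad D\phi=D\Pi+(D\sigma,0),\qquad D^2\phi\ge D^2\Pi+{\rm diag}(D^2\sigma,0).$$
Monotonicity in $X$ and {\bf (M)} give, a.e. near $Y_*$,
$$\sigma_t(Y_*)+\psi_t+F_k\big(Y,J_0+\DD\sigma(Y_*)+\DD\psi\big)+m_k(Y,\delta)\ge\hat g+\eta .$$
Moreover $w_k-(\sigma+\psi+\zeta_k)$ has a local maximum at $Y_*$. By (\ref{ell}), $\sigma+\psi+\zeta_k$ is thus a strict test for $w_k$, which is impossible.

By {\bf (S)}, $u=\Pi-\zeta$ is a subsolution of $u_t+F=\hat g$ in $R\times B$. Let
$$\zeta'=\zeta\big[m(\cdot,\delta)+|g-\hat g-2a|,R\big],\qquad\psi=\zeta'-a\,b_R .$$
For $|J-J_0|\le\delta$ we have, a.e. in $R$,
$$\psi_t+F(Y,J+\DD\psi)\ge g+|g-\hat g-2a|-a\ge\hat g+a .$$
The function $u-\Pi-\psi=a\,b_R-\zeta-\zeta'$ is nonpositive on $\partial R$. By (\ref{KS}) and (\ref{small}), it is positive at the centre of $R$ when $R$ is small. It therefore has a maximum at some $Y_*\in R$, and $(\Pi,\psi,\min(a,\delta/2))$ is a strict test for $u$ at $(Y_*,z_0)$. This contradiction proves the theorem. \fin

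\section{On some extensions and consequences}

If the $F_k$ do not depend on $t$, then neither does $F$, by uniqueness and translation in time. So Theorem~\ref{main} also applies to \emph{elliptic equations}.

In the rest of this section $d=n$ and $L=0$, and we consider operators $G(Y,N)$ in $\G$ with $|G(\cdot,0)|\le1$. We write $G^N=G(\cdot,N+\cdot)$.

The first extension is \emph{quantitative} and concerns a single operator. For a cube $R$, let $\overline G_R(N)$ be the constant $c$ for which $w[G^N-c,R]$ vanishes at the centre of $R$. By (\ref{pert}) and (\ref{bump}), this constant exists and is unique, $\overline G_R$ satisfies (\ref{ell}), and $|\overline G_R(0)|\le1$. We call $R$ \emph{$\eta$-homogeneous} if
$$\big|w[G^N-\overline G_R(N),R]\big|\le\eta r^2\quad\hbox{for all }|N|\le1/\eta .$$

\begin{theorem}\label{carl}
There are $C,\gamma$, depending only on $d,\lambda,\Lambda$, such that for every $G$ as above, every dyadic cube $Q$ and every $\eta\in(0,1/2)$,
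$$\sum_{\substack{R\subset Q\ \mathrm{dyadic}\\ R\ \mathrm{not}\ \eta\text{-}\mathrm{homogeneous}}}|R|\ \le\ C\eta^{-\gamma}|Q| .$$
\end{theorem}

This is a Carleson packing condition in the sense of \cite{DS}. In particular, among any $C\eta^{-\gamma-1}$ generations of subcubes of $Q$, there is one in which the $\eta$-homogeneous cubes fill at least a proportion $1-\eta$ of $Q$. Unlike the error estimates of \cite{CS,AS} for mixing media, the theorem does not say which scales are good, but it needs no assumption on the medium.

\medskip
\pf Let $\e\in(0,\eta)$ be chosen below, and let $B=C/\eta\ge1$ bound $|G(Y,N)|$ for $|N|\le1/\eta$. Fix such an $N$ and $|c|\le B$, and put $w_R=w[G^N-c,R]$. Call $R$ \emph{mixed} for $(N,c)$ if
$$\min w_R\le-\e r^2\quad\hbox{and}\quad\max w_R\ge\e r^2 .$$
For a mixed cube, the first inequality and Lemma~\ref{sun}, applied to a constant sequence, give $|\Gamma_R|\ge a|R|$ with $a=(\e/CB)^q\le1$. The second inequality and (\ref{KS}) give a dyadic cube $\hat R\subset R$, exactly $\ell$ generations below $R$, on which $w_R>0$. Here $\ell\ge1$ is independent of $R$ and $2^\ell\le C(B/\e)^{1/\alpha}$.

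Split the mixed dyadic subcubes of $Q$ into $\ell$ families, according to their generation modulo $\ell$, and let $\mathcal F$ be one of them. For $R\in\mathcal F$, let $S$ run over the maximal cubes of $\mathcal F$ contained in $\hat R$, and set
$$E(R)=\Big(\hat R\setminus\bigcup_SS\Big)\cup\bigcup_S\Gamma_S\ \subset\ \hat R .$$
Then $|E(R)|\ge a|\hat R|=a\,2^{-\ell(d+2)}|R|$.

The sets $E(R)$ are pairwise disjoint. Indeed, suppose that $R'\subsetneq R$ belong to $\mathcal F$ and $Y\in E(R)\cap E(R')$. The cube $R'$ meets $\hat R$ and is at least $\ell$ generations below $R$, so it lies in one of the cubes $S$. Then $Y\in E(R)\cap S=\Gamma_S$, whence $w_{R'}(Y)\le0$. But $Y\in\hat R'$ gives $w_{R'}(Y)>0$. We conclude that
\begin{equation}\label{mixed}
\sum_{R\subset Q\ \mathrm{mixed}}|R|\le\ell\,a^{-1}2^{\ell(d+2)}|Q| .
\end{equation}

Now let $N$ range over an $\e$-net of $\{|N|\le1/\eta\}$, and $c$ over a grid from $-B$ to $B$ of step at most $\e$. Suppose that $R$ is mixed for none of these pairs. Given $N$ in the net, take the largest grid value $c$ with $\max w[G^N-c,R]<\e r^2$; the value $-B$ has this property. If $c=B$, then $w[G^N-c,R]\ge0$. Otherwise the next grid value $c'$ satisfies $\min w[G^N-c',R]>-\e r^2$. In both cases (\ref{pert}) gives $|w[G^N-c,R]|\le C\e r^2$.

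By (\ref{pert}) again, such a $c$ exists for every $|N|\le1/\eta$, with a larger $C$. By (\ref{bump}), $|c-\overline G_R(N)|\le C\e/\kappa$. Hence $R$ is $\eta$-homogeneous if $\e$ is a small universal multiple of $\eta$. With this choice, both the number of pairs $(N,c)$ and the constant in (\ref{mixed}) are bounded by powers of $1/\eta$. \fin

The map $u\mapsto r^{-2}u(y_0+ry,t_0+r^2t)$ takes any cube to the unit cube $Q_1$ and preserves our assumptions. After this rescaling, $\eta$-homogeneity controls general solutions.

\begin{corollary}
Let $\mathcal K\subset C(\partial_pQ_1)$ be compact and $\theta>0$. There is $\eta>0$, depending only on $\mathcal K,\theta,d,\lambda,\Lambda$, with the following property. If $Q_1$ is $\eta$-homogeneous for $G$, the solutions of $u_t+G(Y,D^2u)=0$ and of $u_t+\overline G_{Q_1}(D^2u)=0$ with the same boundary values in $\mathcal K$ differ by at most $\theta$.
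\end{corollary}

\pf By comparison and compactness of $\mathcal K$, it suffices to treat one smooth datum. Take any operators $G_k$ for which $Q_1$ is $\eta_k$-homogeneous, with $\eta_k\to0$. After extraction, the associated operators $\overline G_k$ converge locally uniformly to some $\overline G$. By (\ref{pert}), $w[G_k^N-\overline G(N),Q_1]\to0$ for all $N$. By comparison, the same holds on every subcube. So $(G_k)$ satisfies {\bf (F2)} in $Q_1$ with limit $\overline G$, and so does $(\overline G_k)$. Both sequences of solutions are precompact in $C(\overline Q_1)$, by (\ref{KS}) applied after subtracting the datum. By Theorem~\ref{main}, both converge to the unique solution for $\overline G$. \fin

The second extension shows that \emph{periodic media generate all limits locally}; see \cite{R} for the analogue in divergence form. Recall that the homogenized operator of a $\mathbb Z^{d+1}$-periodic $G$ assigns to $N$ the constant $c$ for which $v_t+G(Y,N+D^2v)=c$ has a periodic solution (cf. \cite{E}).

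\begin{theorem}
Let $(G_k)$ satisfy {\bf (F2)} with limit $G$, and assume that $|G_k(Y,N)-G_k(Y',N)|\le C_k|Y-Y'|(1+|N|)$ for some constants $C_k$. For a.e. $Y_0$ there are indices $k_i$ and periodic Lipschitz maps $\Theta_i:\R^{d+1}\to O$, with images shrinking to $Y_0$, such that the homogenized operators of $\tilde G_i(Y,N):=G_{k_i}(\Theta_i(Y),N)$ converge to $G(Y_0,\cdot)$.
\end{theorem}

\pf By Lemma~\ref{loc}(ii), (\ref{pert}) and a diagonal argument, for a.e. $Y_0$ there are dyadic cubes $R_i\downarrow Y_0$, of sides $r_i$, and indices $k_i$ such that
$$r_i^{-2}\big\|w[G_{k_i}^N-G(Y_0,N),R_i]\big\|_\infty\to0\quad\hbox{for all }N.$$
Let $\pi_i:\R\to[0,1]$ be Lipschitz, $1$-periodic and equal to the identity on $[0,1-1/i]$. Define $\Theta_i$ by applying $\pi_i$ to each coordinate and then mapping $Q_1$ onto $R_i$ by parabolic scaling.

On a cube compactly contained in an integer translate of $Q_1$, and for $i$ large, $\tilde G_i$ is a rescaled copy of $G_{k_i}$. By comparison, the correctors of $\tilde G_i^N-G(Y_0,N)$ on this cube tend to $0$. So $(\tilde G_i^N)$ has the local value $G(Y_0,N)$ almost everywhere. By Lemma~\ref{loc}(ii) and Theorem~\ref{main}, {\bf (S)} holds in every bounded cylinder, with limit $G(Y_0,\cdot)$.

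Let $v_i$ be periodic solutions of $\partial_tv_i+\tilde G_i(Y,N+D^2v_i)=c_i$ with $v_i(0)=0$. The $c_i$ are bounded by the maximum principle. The $v_i$ are bounded in a H\"older space by periodicity and the Krylov--Safonov oscillation estimate. By {\bf (S)}, any limit $(v,c)$ solves $v_t+G(Y_0,N+D^2v)=c$. Testing at a maximum and a minimum point of $v$ gives $c=G(Y_0,N)$. \fin

\section{A discussion of the hypotheses and of a model example}

We first ask when the effective nonlinearity is simply the weak limit, as it is in \cite{B}. The model example is
\begin{equation}\label{model}
u_t+\Pu(D^2u)+\cos(ky_1+k^\nu t)=0,\qquad \Pu(N):=\Pu^+(0,N),\quad d=n,\quad \nu>0.
\end{equation}
It is outside the scope of \cite{B} for every $\nu$, since there is no equicontinuity in $y$.

Consider a sequence $(f_k)$, bounded in $L^\infty(O)$ and converging weakly-$*$ to $0$. We say that it satisfies {\bf (W)} if
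$$\int_{\R^{d+1}}\frac{|\xi|^4}{\tau^2+|\xi|^4}\,\big|\widehat{\chi f_k}(\xi,\tau)\big|^2\,d\xi\,d\tau\to0\quad\hbox{for every }\chi\in C_c^\infty(O).$$
This says that the oscillations concentrate at frequencies $|\tau|\gg|\xi|^2$; compare the parabolic H-measures of \cite{AL}. It holds if the $f_k$ are equicontinuous in $y$, even in the $L^2$ sense. Indeed, large $|\xi|$ then carry uniformly little energy, and bounded frequencies carry none in the limit.

\begin{theorem}
{\rm (i)} Assume {\bf (F0)}--{\bf (F1)} and let $F$ be a nonlinearity. Suppose that, for each $J$, $f_k=F_k(\cdot,J)-F(\cdot,J)$ is bounded in $L^\infty(O)$, tends weakly-$*$ to $0$ and satisfies {\bf (W)}. Then {\bf (S)} holds.

\noindent{\rm (ii)} Conversely, let $d=n$ and let $(f_k)$ be bounded in $L^\infty(O)$ and tend weakly-$*$ to $0$. If {\bf (S)} holds for $F_k=\Pu(X)+f_k(Y)$ and $F=\Pu(X)$, then $(f_k)$ satisfies {\bf (W)}.
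\end{theorem}

In particular, the effective equation for (\ref{model}) is $u_t+\Pu(D^2u)=0$ if and only if $\nu>2$.

\medskip
\pf Let $v_k$ solve $(\partial_t-\Delta_y)v_k=\chi f_k$ in $\R^{d+1}$, with $v_k=0$ for $t<0$, by convolution with the heat kernel. The $v_k$ are bounded in $W^{2,1}_{p,\rm loc}$ for all $p<\infty$, and $v_k,Dv_k\to0$ locally uniformly. By Plancherel's theorem, {\bf (W)} means that $D^2v_k\to0$ in $L^2(\R^{d+1})$ for every $\chi$.

(i) Let $Q$ be a cube compactly contained in $O$, and take $\chi=1$ on $Q$. Put
$$G_k(Y,e)=-\partial_tv_k+F_k(Y,J-\DD v_k+e)-F(Y,J).$$
On $Q$ we have $|G_k(\cdot,0)|\le C|\DD v_k|$, which tends to $0$ in $L^q(Q)$ by interpolation. Hence $w[G_k,Q]-v_k\to0$ uniformly. This function solves the corrector equation, so the corrector on $Q$ tends to $0$ by comparison. Lemma~\ref{loc}(ii) extends this to all cubes, and Theorem~\ref{main} applies.

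(ii) By Theorem~\ref{main}, $w_k=w[\Pu+f_k,Q]\to0$ uniformly for each cube $Q$. Since $\Pu$ is convex, the $w_k$ are strong solutions, bounded in $W^{2,1}_{3,\rm loc}(Q)$ \cite{W,CKS}. Now
$$\Pu(N)=-\tfrac{\Lambda+\lambda}2\,{\rm tr}\,N+\tfrac{\Lambda-\lambda}2\,{\rm tr}\sqrt{N^2}.$$
Integrate the equation against a nonnegative cutoff function. The linear terms tend to $0$, so $D^2w_k\to0$ in $L^1_{\rm loc}$. By interpolation, $\DD w_k\to0$ in $L^2_{\rm loc}$. For $\chi\in C_c^\infty(Q)$ it follows that $\chi f_k=-(\partial_t-\Delta)(\chi w_k)+o(1)$ in $L^2$. Hence $D^2v_k=-D^2(\chi w_k)+o(1)\to0$ in $L^2$. A partition of unity gives {\bf (W)}. \fin

We next check that Theorem~\ref{main} applies to \emph{ordinary viscosity solutions}, following the argument of \cite{CCKS}. If $F$ is continuous, our subsolutions are clearly subsolutions in the sense of \cite{CIL}. Conversely, suppose that a subsolution $u$ in the sense of \cite{CIL} has a strict test $(\phi,\psi,\eta)$. We may assume that the maximum is strict and that (\ref{test}) holds in a small cube $Q$ centred at $Y_0$. Take smooth $\psi_i\to\psi$ in $W^{2,1}_q(Q)$. The continuous functions
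$$\max_{|J-J_0|\le\eta}\big(\eta-\phi_t(P_0)-\partial_t\psi_i-F(Y,J+\DD\psi_i)\big)^+$$
tend to $0$ in $L^q(Q)$, so they have smooth majorants $h_i\to0$ in $L^q(Q)$. The functions $\zeta_i=\zeta[h_i,Q]$ tend to $0$ uniformly and are $C^{2,1}$ in $Q$, by the Evans--Krylov theory \cite{W}. For $i$ large, the usual subsolution inequality fails at a maximum point of $u-\phi-\psi_i-\zeta_i$ near $P_0$, a contradiction.

Concerning {\bf (F0)}, it is enough to have comparison for smooth right-hand sides $f'$. Indeed, one may then correct the sub- and supersolution by $\mp\zeta[|f-f'|,Q]$ and let $f'\to f$ in $L^q$. By the classical results of \cite{IL,CIL}, {\bf (F0)} therefore holds if
$$|F_k(Y,J+e)-F_k(Y',J+e)|\le C_{k,J}\,|Y-Y'|\,(1+|e|)$$
with arbitrary constants $C_{k,J}$. For example, Theorem~\ref{main} covers
$$F_k=\inf_a\sup_b\big\{-{\rm tr}\big(A_k^{ab}(Y)X\big)+V_k^{ab}(Y)\cdot p+c_k^{ab}(Y,z,s)\big\}$$
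when the coefficients are uniformly bounded, $A_k^{ab}\ge0$ has its $y$-block between $\lambda I$ and $\Lambda I$, $c_k^{ab}$ is uniformly Lipschitz in $(z,s)$, and all coefficients are Lipschitz in $Y$ with a constant depending only on $k$.

Ellipticity in the oscillating space variables cannot be dropped. The functions $u_k=z-t\sin(ky)+c$ solve $u_t+\sin(ky)u_z=0$. Along every subsequence, $\ou=z+t+c$ and $\uu=z-t+c$. No continuous $F$ makes the former subsolutions and the latter supersolutions for all $c$, since this would require $F\le-1$ and $F\ge1$ at the same argument.

Finally, we point out two limitations. First, the modulus in {\bf (M)} is uniform in $e$, which excludes coefficients of $D_y^2u$ depending on $(z,u,Du)$. Second, the effective nonlinearity is in general only measurable in $Y$, and uniqueness can fail for equations with measurable coefficients \cite{Na}. Like the theorem of \cite{B}, Theorem~\ref{main} identifies the limit equation. Convergence of the $u_k$ themselves follows in the usual way when the limit problem has a comparison principle.

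\end{document}
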